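# A short proof of the generator rank formula for subhomogeneous C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thiel computed the generator rank of every subhomogeneous C\*-algebra. We give a short proof of his formula that treats nonunital and nonseparable algebras directly. The main point is that a given scalar function on the top stratum of the spectrum lies in the algebra generated by a generic tuple. This follows from one dimension count and the classical Stone–Weierstrass theorem. A partition of unity then gives the upper bound, and an explicit tuple gives the lower bound.

## 1. Introduction

For a C\*-algebra $A$, let $\operatorname{gr}_0(A)$ be the least $n\ge 0$ such that, for all $c\in A$ and $\varepsilon>0$, the set
$$\{\mathbf b\in A_{\rm sa}^{n+1}:\operatorname{dist}(c,C^*(\mathbf b))<\varepsilon\}$$
is dense in $A_{\rm sa}^{n+1}$. Put $\operatorname{gr}_0(A)=\infty$ if there is no such $n$. The condition for $n$ implies the condition for $n+1$. The *generator rank* is $\operatorname{gr}(A)=\operatorname{gr}_0(\widetilde A)$, where $\widetilde A$ is the minimal unitization [T1].

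The algebra $A$ is *$d$-subhomogeneous* if its irreducible representations have dimension at most $d$, and *subhomogeneous* if this holds for some $d$. Let $\operatorname{Prim}_d(A)$ be the space of kernels of the $d$-dimensional irreducible representations. For a locally compact Hausdorff space $X$, let $\operatorname{locdim}X$ be the supremum of the covering dimensions of its compact subsets, with $\dim\emptyset=-1$.

**Theorem 1** (Thiel [T2, Theorem 5.5])**.** *Let $A$ be a subhomogeneous C\*-algebra and put $X_d=\operatorname{Prim}_d(A)$. Then*
$$\operatorname{gr}_0(A)=\operatorname{gr}(A)=\max\left\{\operatorname{locdim}(X_1\times X_1),\ \max_{d\ge2}\left\lceil\frac{\operatorname{locdim}X_d+1}{2d-2}\right\rceil\right\}.$$

### Previous work

The commutative case was settled earlier in [T1, Theorem 5.6]: for every nonempty locally compact Hausdorff space $Y$,
$$\operatorname{gr}_0(C_0(Y))=\operatorname{gr}(C_0(Y))=\operatorname{locdim}(Y\times Y).\tag{1}$$
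The paper [T2] takes (1) as its starting point, and so do we.

To our knowledge, the proof in [T2] is the only one in the literature. It first treats unital separable homogeneous algebras. That step uses the orbit-type stratification of the space of matrix tuples, an embedding theorem for maps into the manifold of free orbits, a homotopy extension and lifting argument, and a noncommutative Stone–Weierstrass theorem. Separability is removed by Löwenheim–Skolem arguments, and unitality by extending bundles to Stone–Čech compactifications. The homogeneous pieces are then assembled using a second Stone–Weierstrass theorem and the behaviour of the generator rank under ideals, direct sums and approximation.

### What is new

Our contribution is a direct proof of the following recursion, which uses none of that machinery.

**Theorem 2.** *Let $d\ge2$ and let $A$ be $d$-subhomogeneous. Put $X=\operatorname{Prim}_d(A)$, and let $I$ be the common kernel of the irreducible representations of dimension less than $d$. For every $n\ge0$,*
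$$\operatorname{gr}_0(A)\le n\iff \operatorname{gr}_0(A/I)\le n\ \text{ and }\ \operatorname{locdim}X<2n(d-1).$$

The proof, in Sections 3 and 4, uses only textbook material and no earlier result on the generator rank. Iterating Theorem 2 and inserting (1) gives Theorem 1 (Section 5).

The simplification comes from not constructing generators of the whole algebra. To approximate one element, a tuple only has to capture finitely many scalar functions on $X$. For this it only has to tell apart *disjoint* pieces of $X$. A tuple can be perturbed independently on disjoint pieces, so nothing has to be lifted or glued.

Several ingredients have precedents. The roles of pointwise irreducibility and pairwise inequivalence, and the numbers in the dimension count, are from [T2]. Combining general position with Baire's theorem follows the classical proof of the Menger–Nöbeling embedding theorem, and Beggs and Evans [BE] used general position to compute real rank. Counting reducible tuples by their invariant subspaces is standard; compare [FRW, Proposition 7.1]. Detecting reducibility by a vanishing off-diagonal column, as in Section 3, also appears in [ELN].

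## 2. Standard facts and notation

Throughout Sections 2–4, $A,d,X,I$ are as in Theorem 2.

**Structure.** The irreducible representations of $A$ that vanish on $I$ are exactly those of dimension less than $d$, and $X$ is locally compact and Hausdorff [D, §3.6]. The ideal $I$ is the algebra of continuous sections vanishing at infinity of a locally trivial bundle over $X$, with fibres $A/x\cong M_d$ [F, Theorem 3.2]. Every C\*-subalgebra of $A$ is again $d$-subhomogeneous [D, 2.10.2].

Write $a(x)$ for the image of $a\in A$ in $A/x$. We identify $C_0(X)$ with the scalar sections, so that
$$C_0(X)\subseteq I\subseteq A.$$
For every $a\in A$ the section $x\mapsto a(x)$ is continuous, because $C_0(X)a\subseteq I$.

A *chart* is a compact, possibly empty, subset of $X$ over which the bundle is trivial. Every compact subset of $X$ is a finite union of charts, and the union of two disjoint charts is a chart. For a chart $K$, restriction gives a surjection $A\to C(K,M_d)$, since sections over $K$ extend to compactly supported sections over $X$.

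**Dimension.** Let $K$ be a compact Hausdorff space. By definition, $\dim K\le k$ if every finite open cover has a finite open refinement in which each point lies in at most $k+1$ sets. We use two classical facts.

- **(D1)** If $K$ is a finite union of closed sets of dimension at most $k$, then $\dim K\le k$ [P, Theorem 3.2.5].
- **(D2)** If the nowhere vanishing maps are dense in $C(K,\mathbb R^m)$, then $\dim K<m$; see [BP, Proposition 1.1]. For $m=0$ this just says that $K$ is empty.

**Stone–Weierstrass.** Let $Z\subseteq C_0(X)$ be a C\*-subalgebra and let $f\in C_0(X)$. Suppose that $f$ vanishes at every common zero of $Z$, and that $f(x)=f(y)$ whenever $Z$ does not separate $x$ and $y$. Then $f\in Z$.

**Tuples.** A tuple of self-adjoint matrices in $M_d$ is *reducible* if its entries commute with a common projection other than $0$ and $1$. Since $d\ge2$, an irreducible tuple generates $M_d$ as an algebra. Two tuples are *equivalent*, written $\sim$, if they are simultaneously unitarily conjugate. Both notions make sense in the fibres $A/x$, because automorphisms of $M_d$ are inner. *Polynomials* are noncommutative and have no constant term.

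A surjective \*-homomorphism induces an open map on self-adjoint tuples. Under this map, preimages of dense sets are therefore dense.

## 3. The lower bound

Assume $\operatorname{gr}_0(A)\le n$. By lifting elements and tuples, we see that every quotient of $A$ satisfies the same inequality. This applies to $A/I$, and to $C(K,M_d)$ for each chart $K$. By (D1), it remains to show that $\dim K<2n(d-1)$.

Let $g=(g_1,\dots,g_n)\colon K\to(\mathbb C^{d-1})^n$ be continuous. In $C(K,M_d)$, with matrix units $e_{rs}$, put
$$a_0=e_{11},\qquad a_j=\begin{pmatrix}0&g_j^*\\ g_j&0\end{pmatrix}\quad(1\le j\le n).$$
There are self-adjoint tuples $\mathbf b^{(i)}\to\mathbf a$ and elements $c_i\in C^*(\mathbf b^{(i)})$ with $c_i\to e_{21}$.

For large $i$, the spectral projection $q_i$ of $b_0^{(i)}$ for $(\frac12,\infty)$ lies in $C(K,M_d)$, and $q_i\to e_{11}$. So there are unitaries $u_i\to1$ with $u_iq_iu_i^*=e_{11}$. After conjugating $\mathbf b^{(i)}$ and $c_i$ by $u_i$, we may assume that $b^{(i)}_0$ commutes with $e_{11}$.

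Let $g^{(i)}\colon K\to(\mathbb C^{d-1})^n$ consist of the lower left blocks of $b^{(i)}_1,\dots,b^{(i)}_n$. Then $g^{(i)}\to g$. If $g^{(i)}(x)=0$, then $e_{11}$ commutes with every entry of $\mathbf b^{(i)}(x)$, and hence with $c_i(x)$. This is impossible once $\|c_i-e_{21}\|<1$.

Thus $g$ is a uniform limit of nowhere vanishing maps, and (D2) gives $\dim K<2n(d-1)$. ∎

## 4. The upper bound

Assume that $\operatorname{gr}_0(A/I)\le n$ and $\operatorname{locdim}X\le k$, where $k=2n(d-1)-1$. If $n=0$, then $X=\emptyset$ and $I=0$, so there is nothing to prove. Let $n\ge1$, and put
$$V=A_{\rm sa}^{n+1},\qquad E=(M_d)_{\rm sa}^{n+1},\qquad N=\dim_{\mathbb R}E=(n+1)d^2.$$
We give $V$ and $E$ the maximum norm. The unitary group $U_d$ acts isometrically on $E$ by conjugation. The set $R\subseteq E$ of reducible tuples is closed, because the nontrivial projections form a compact set.

**Lemma 3.** *Let $K,F$ be compact Hausdorff spaces of dimension at most $k$. The pairs $(g,h)$ satisfying*
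$$g(K)\cap\bigl(R\cup U_d\cdot h(F)\bigr)=\emptyset$$
*form a dense open subset of $C(K,E)\times C(F,E)$.*

*Proof.* The condition is open, because a compact set has positive distance from a closed set disjoint from it.

For density, take any $(g,h)$. Choose a finite open cover of $K$ by sets on which $g$ is nearly constant, with each point in at most $k+1$ of them. Take a subordinate partition of unity $(\varphi_i)$ and a point $x_i$ in each set, and replace $g$ by the nearby map $\sum_i\varphi_i\,g(x_i)$. Do the same for $h$. Now $g(K)$ and $h(F)$ lie in a finite union $P$ of affine subspaces of dimension at most $k$.

We claim that $S=R\cup U_d\cdot P$ is a finite union of smooth images of manifolds of dimension less than $N-k$.

- For $0<r<d$, consider the pairs $(q,\mathbf t)$ where $q$ is a projection of rank $r$ and $\mathbf t\in E$ commutes with $q$. They form a smooth vector bundle over a Grassmannian. The base has real dimension $2r(d-r)$, and the fibres have dimension $N-2(n+1)r(d-r)$. So the total space has dimension
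$$N-2nr(d-r)\le N-2n(d-1)<N-k.$$
The images of these bundles under $(q,\mathbf t)\mapsto\mathbf t$ make up $R$.

- The set $U_d\cdot P$ is a finite union of smooth images of manifolds of dimension at most $d^2+k$. This is less than $N-k$, because $2k<4n(d-1)\le nd^2$.

It follows that the set of differences $S-P$ is a finite union of smooth images of manifolds of dimension less than $N$. It therefore has measure zero in $E$, and we can choose $\mathbf v\notin S-P$ arbitrarily small. Then $P+\mathbf v$ misses $S$, so $(g+\mathbf v,h)$ satisfies the condition. ∎

The next lemma finds scalar functions inside $C^*(\mathbf b)$. For $\mathbf b\in V$, put $Z(\mathbf b)=C^*(\mathbf b)\cap C_0(X)$.

**Lemma 4.** *Let $\mathbf b\in V$ and $x,y\in X$. If $\mathbf b(x)$ is irreducible, then there is $z\in Z(\mathbf b)$ with $z(x)\neq0$. If also $\mathbf b(y)\not\sim\mathbf b(x)$, then we can arrange that $z(y)=0$.*

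*Proof.* Apply the structure theory of Section 2 to $B=C^*(\mathbf b)$. It gives
$$C_0(Y)\subseteq J\subseteq B,$$
where $Y=\operatorname{Prim}_d(B)$ and every representation of $B$ of dimension less than $d$ vanishes on $J$. In particular, $J\subseteq I$.

Let $\zeta\in C_0(Y)$, and write $z$ for the corresponding element of $J$. Let $w\in X$. If $\mathbf b(w)$ is reducible, then evaluation at $w$ splits on $B$ into representations of dimension less than $d$, so $z(w)=0$. Otherwise, evaluation at $w$ is an irreducible representation of $B$ with kernel $\hat w\in Y$, and $z(w)=\zeta(\hat w)1$. So $z$ is a scalar section in $I$, that is, $z\in Z(\mathbf b)$.

Choose $\zeta$ with $\zeta(\hat x)\ne0$. If $\mathbf b(y)$ is reducible, then $z(y)=0$ automatically. If it is irreducible and not equivalent to $\mathbf b(x)$, then $\hat y\ne\hat x$, and we can also require $\zeta(\hat y)=0$. ∎

For $K,F\subseteq X$, let $W(K,F)$ be the set of $\mathbf b\in V$ such that, for every $x\in K$, the tuple $\mathbf b(x)$ is irreducible and is not equivalent to any $\mathbf b(y)$ with $y\in F$.

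**Lemma 5.** *If $K\subseteq X$ is compact, $F\subseteq X$ is closed and $K\cap F=\emptyset$, then $W(K,F)$ is open and dense in $V$.*

*Proof.* If $K$ and $F$ are charts, then so is $K\cup F$. Restriction $V\to C(K,E)\times C(F,E)$ is then continuous and open, and Lemma 3 gives the result. If $K$ and $F$ are compact, write both as finite unions of charts and take a finite intersection. In particular, $W(K,\emptyset)$ is dense.

Now let $F$ be closed, and let $\mathbf a\in W(K,\emptyset)$. By Lemma 4 and compactness, a finite sum $z=\sum_i|z_i|^2\in Z(\mathbf a)$ satisfies $z\ge1$ on $K$. Choose a polynomial $p$ such that the open set
$$O=\{\mathbf b\in V:\|p(\mathbf b)-z\|<\tfrac13\}$$
contains $\mathbf a$. Suppose that $\mathbf b\in O$, $x\in K$ and $\mathbf b(y)\sim\mathbf b(x)$. Then $\|p(\mathbf b)(y)\|=\|p(\mathbf b)(x)\|>\frac23$, so $y$ lies in the compact set $L=\{z\ge\frac13\}$. Hence
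$$O\cap W(K,F)=O\cap W(K,F\cap L),$$
which is open and dense in $O$ by the compact case. Such sets $O$ cover $W(K,\emptyset)$, which is dense and contains $W(K,F)$. The lemma follows. ∎

**Proposition 6.** *Let $f\in C_0(X)$ with $f\ge0$. Then $f\in C^*(\mathbf b)$ for all $\mathbf b$ in a dense $G_\delta$ subset of $V$.*

*Proof.* By Lemma 5 and Baire's theorem,
$$\bigcap_{r,s\in\mathbb Q,\ 0<r<s}W\bigl(\{f\ge s\},\{f\le r\}\bigr)$$
is a dense $G_\delta$ set. Let $\mathbf b$ belong to it. If $f(x)>0$, then $\mathbf b(x)$ is irreducible. If $f(x)>f(y)$, then moreover $\mathbf b(x)\not\sim\mathbf b(y)$. By Lemma 4, $x$ is not a common zero of $Z(\mathbf b)$ in the first case, and $Z(\mathbf b)$ separates $x$ and $y$ in the second. The Stone–Weierstrass theorem gives $f\in Z(\mathbf b)$. ∎

**Proof that $\operatorname{gr}_0(A)\le n$.** Let $c\in A$, let $\varepsilon>0$, and let $O\subseteq V$ be nonempty and open. We must find $\mathbf b\in O$ with $\operatorname{dist}(c,C^*(\mathbf b))<\varepsilon$.

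Since $\operatorname{gr}_0(A/I)\le n$, there are $\mathbf a\in O$, a polynomial $p$ and an element $c'\in I$ with
$$\|c-p(\mathbf a)-c'\|<\varepsilon.\tag{2}$$
We may assume that $c'$ has compact support $K\subseteq X$. Since (2) is an open condition on $\mathbf a$, Lemma 5 lets us assume also that $\mathbf a(x)$ is irreducible for all $x\in K$.

Let $\eta>0$. At each $x\in K$, some polynomial in $\mathbf a$ takes the value $c'(x)$, and so is within $\eta$ of $c'$ near $x$. Thus there are finitely many open sets $G_i\subseteq X$ covering $K$, and polynomials $p_i$, with
$$\|c'(y)-p_i(\mathbf a)(y)\|<\eta\qquad(y\in G_i).$$
Choose nonnegative functions $f_i\in C_0(X)$ supported in $G_i$, with $\sum_if_i\le1$ on $X$ and $\sum_if_i=1$ on $K$. Then $c'=\sum_if_ic'$. Since norms in $I$ are computed pointwise on $X$, we get $\|c'-\sum_if_ip_i(\mathbf a)\|\le\eta$.

By (2), if $\eta$ is small enough, the inequality
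$$\Bigl\|c-p(\mathbf b)-\sum_if_i\,p_i(\mathbf b)\Bigr\|<\varepsilon$$
holds for $\mathbf b=\mathbf a$. It therefore holds for all $\mathbf b$ in a nonempty open subset of $O$. By Proposition 6 and Baire's theorem, this subset contains a tuple $\mathbf b$ with $f_i\in C^*(\mathbf b)$ for every $i$. For this tuple, $\operatorname{dist}(c,C^*(\mathbf b))<\varepsilon$.

This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 1

The inequality $\operatorname{locdim}X_d<2n(d-1)$ is equivalent to $\lceil(\operatorname{locdim}X_d+1)/(2d-2)\rceil\le n$. Passing from $A$ to $A/I$ removes the top stratum $X_d$ and leaves the other strata unchanged. After finitely many such steps we reach the commutative algebra $C_0(X_1)$. So Theorem 2 gives
$$\operatorname{gr}_0(A)=\max\left\{\operatorname{gr}_0(C_0(X_1)),\ \max_{d\ge2}\left\lceil\frac{\operatorname{locdim}X_d+1}{2d-2}\right\rceil\right\}.\tag{3}$$
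By (1), the first entry equals $\max\{0,\operatorname{locdim}(X_1\times X_1)\}$, where the $0$ covers the case $X_1=\emptyset$. The second entry is nonnegative, so the formula for $\operatorname{gr}_0(A)$ follows.

It remains to show that $\operatorname{gr}_0(\widetilde A)=\operatorname{gr}_0(A)$ when $A$ is nonunital. Unitization leaves $X_d$ unchanged for $d\ge2$, and it replaces $X_1$ by the compact space $X_1^+=X_1\cup\{\infty\}$. By (3), it suffices to check that
$$\operatorname{gr}_0(C(X_1^+))=\operatorname{gr}_0(C_0(X_1)).$$
If $X_1$ is not compact, this is the first equality in (1). If $X_1$ is compact, then $X_1^+\times X_1^+$ is the topological disjoint union of $X_1\times X_1$, two copies of $X_1$ and a point. Its dimension is $\max\{0,\dim(X_1\times X_1)\}$, and (1) again gives the equality. ∎
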